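\documentclass[12pt]{amsart}

\title[Nilpotent Lie algebras of infinite type]{An elementary proof of the rank one criterion for graded nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{abstract}
Doubrov and Radko characterized the graded nilpotent Lie algebras with
infinite-dimensional Tanaka prolongation by combining two finiteness criteria,
due to Tanaka and to Spencer. We give a direct proof of their theorem, which
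uses neither criterion and no commutative algebra. It rests on a dimension
count and on two facts about matrices: a commutator has trace zero, and
commuting matrices have a common eigenvector. Both criteria follow from the
same argument.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the algebraic test that decides whether a non-holonomic
distribution with a given symbol can have infinitely many independent
symmetries. The symbol is a \emph{graded nilpotent Lie algebra} (GNLA), that
is, a finite-dimensional graded Lie algebra $\m=\sum_{i>0}\m_{-i}$ generated by
$\m_{-1}$. In particular, $[\m,\m]=\sum_{i\ge2}\m_{-i}$. A GNLA is
\emph{non-degenerate} if its center meets $\m_{-1}$ trivially. The base field
$k$ has characteristic $0$ throughout.

The symmetries are controlled by the \emph{Tanaka prolongation}
$\g=\sum_i\g_i$ of $\m$, introduced in~\cite{tan}. This is a graded Lie algebra
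with negative part $\m$, whose remaining components are defined recursively.
Namely, for $i\ge0$ the assignment $u\mapsto\phi$, $\phi(x)=[x,u]$, identifies
$\g_i$ with the space of all linear maps $\phi\colon\m\to\sum_{j<i}\g_j$ of
degree $i$ such that
\begin{equation}\label{prol}
\phi([x,x'])=[\phi(x),x']+[x,\phi(x')],\qquad x,x'\in\m.
\end{equation}
Thus each $\g_i$ is finite-dimensional, $\g_0$ is the space $\Der_0(\m)$ of
derivations of degree $0$, and any element of $\g$ commuting with $\m$ lies in
$\m$. One says that $\m$ is \emph{of infinite type} if $\dim\g=\infty$.

Doubrov and Radko~\cite{dr} proved that over an algebraically closed field a
non-degenerate GNLA is of infinite type exactly when $\rank\ad y=1$ for some
$y\in\m_{-1}$, and they described all such algebras as extensions of a special
kind. The full statement is Theorem~\ref{thm:main} below. For a recent
application see~\cite{kr26}.

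The difficulty is to produce $y$ from the assumption $\dim\g=\infty$.
In~\cite{dr} this is done by quoting two results on the space
$\h_0\subset\End(\m_{-1})$ of degree $0$ derivations vanishing on $[\m,\m]$.
By \emph{Tanaka's criterion}~\cite[\S11]{tan}, $\g$ is infinite-dimensional if
and only if the standard prolongation of $\h_0$ is. By \emph{Spencer's
criterion}~\cite{gqs,sp}, a space of endomorphisms has infinite-dimensional
standard prolongation if and only if it contains an element of rank~$1$ over
the algebraic closure $\bar k$. The same two steps appear in~\cite{kr11,ow}.
Marini, Medori and Nacinovich~\cite[\S\S2,3]{mmn} give complete proofs of both.
For the first one they pass to a dual module over a polynomial ring, use its
associated primes to choose a regular sequence consisting of commutators, and
apply a trace argument. For the second one they study the coprimary
decomposition of modules over a polynomial ring.

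We replace both steps by Lemma~\ref{lem:main}, whose proof is a short induction
on $\dim\m$. Two of its ingredients belong to Tanaka's proof as presented
in~\cite[\S2.2]{mmn} (cf.~\cite[Lemma~11.4]{tan}): one passes to kernels of
elements of lowest degree, and one takes a trace on a sum of consecutive
homogeneous components. The simplification comes from two observations. First,
an \emph{arbitrary} non-zero element of lowest degree will do, so that a
dimension count takes the place of associated primes and regular sequences.
Second, the space on which the trace is taken is a module over the whole of
$\m$, and an eigenvector in it already contains the required element of
rank~$1$. Hence no second step is needed.

The lemma is proved in Section~\ref{sec:mod} and the theorem in
Section~\ref{sec:main}, where we also recover the two criteria. None of the
results quoted above is used. The last section illustrates the argument by two
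examples.

\section{Eigenvectors of graded modules}\label{sec:mod}
By a \emph{graded module} over a GNLA $\m$ we mean an $\m$-module
$E=\sum_{i\in\Z}E_i$ such that $\m_{-j}.E_i\subset E_{i-j}$, all $E_i$ are
finite-dimensional, and $E_i=0$ for $i\ll0$. Put $E^\m=\{v\in E\mid\m.v=0\}$. A
\emph{character} of $\m$ is a linear form on $\m$ vanishing on $[\m,\m]$.

\begin{lem}\label{lem:main}
Let $\m$ be a possibly degenerate GNLA over an algebraically closed field, and
let $E$ be a graded $\m$-module with $\dim E=\infty$ and $\dim E^\m<\infty$.
Then there exist a character $\la\ne0$ and vectors $u_i\in E_i$, $i\in\Z$, not
all zero, such that for every $i$
\begin{equation}\label{chain}
x.u_i=\la(x)\,u_{i-1}\qquad\text{for all }x\in\m.
\end{equation}
\end{lem}
\begin{proof}
We use induction on $\dim\m$. The hypotheses exclude $\m=0$. Let $\m_{-\mu}$ be
the lowest non-zero component of $\m$, and take any non-zero $z\in\m_{-\mu}$.
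Since $z$ is central, its kernel $K\subset E$ is a graded module over the GNLA
$\m/\langle z\rangle$, with the same invariants as $E$. If $\dim K=\infty$, we
apply the induction hypothesis to $K$ and pull the character back to $\m$.

Suppose that $\dim K<\infty$. Then $z\colon E_{i+\mu}\to E_i$ is injective for
large $i$. So, along each residue class modulo $\mu$ the numbers $\dim E_i$ are
eventually non-increasing, hence eventually constant. Therefore there is $N$
such that $z\colon E_{i+\mu}\to E_i$ is bijective for all $i\ge N$.

The action of $\m$ extends termwise to the space $\prod_iE_i$ of formal series
$u=\sum_iu_i$. As $z$ is central, the subspace
\[
F=\{u\mid z.u=u\}=\{u\mid z.u_{i+\mu}=u_i\text{ for all }i\}
\]
is a submodule. The terms $u_N,\dots,u_{N+\mu-1}$ of a series in $F$ can be
prescribed freely, and they determine all the others: the lower ones by
applying $z$, and the higher ones by inverting it. Thus, as a vector space,
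\[
F\cong E_N\oplus\dots\oplus E_{N+\mu-1}.
\]
This space is finite-dimensional. It is non-zero, for otherwise $E_i=0$ for all
$i\ge N$ and $\dim E<\infty$.

The trace of $z$ on $F$ is $\dim F\ne0$, while commutators have trace zero.
Hence $z\notin[\m,\m]$, which means that $\mu=1$ and $\m$ is commutative. So
$\m$ has a common eigenvector $u\in F$, say $x.u=\la(x)u$. Here $\la(z)=1$, and
comparing the terms of degree $i-1$ we get~\eqref{chain}.
\end{proof}

\section{Algebras of infinite type}\label{sec:main}
Let $V=\sum_{i=1}^sV_{-i}$ be a graded commutative ideal of a GNLA $\m$. Then
$\n=\m/V$ is a GNLA acting on $V$. Following~\cite{dr}, we call $\m$ a
\emph{special extension} of $\n$ by means of $V$ if $[\n,\n]$ acts trivially
and $V_{-1}$ generates the $\n$-module $V$. (The definition in~\cite{dr} also
names a subspace $W\subset\n_{-1}$ acting trivially. This is no restriction, as
one can take for $W$ the annihilator of $V$ in $\n_{-1}$.)

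\begin{thm}[Doubrov--Radko]\label{thm:main}
For a non-degenerate GNLA $\m$ over an algebraically closed field of
characteristic $0$ the following are equivalent:
\begin{enumerate}
\item some $d\in\Der_0(\m)$ has rank $1$ and vanishes on all $\m_{-i}$,
$i\ge2$;
\item some $y\in\m_{-1}$ satisfies $\rank\ad y=1$;
\item $\m$ is a special extension of a possibly degenerate GNLA $\n$ by means
of $V=\sum_{i=1}^sV_{-i}$, where $s\ge2$, $\dim V_{-i}=1$ for $i=1,\dots,s$,
and $\dim\m_{-1}=\dim\n_{-1}+1$;
\item the Tanaka prolongation $\g$ of $\m$ is infinite-dimensional.
\end{enumerate}
Moreover, any $y$ as in~\textup{(2)} commutes with all $\m_{-i}$, $i\ge2$.
\end{thm}

All four conditions describe parts of one sequence~\eqref{chain} in the module
$E=\g$, where $x.u=[x,u]$. The term $u_0$ gives $d$, the term $u_{-1}$ is $y$,
the negative terms span $V$, and the positive terms make $\g$
infinite-dimensional.

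\begin{proof}
$(4)\Rightarrow(1)$. Since $\g^\m\subset\m$, Lemma~\ref{lem:main} applies to
$E=\g$. By~\eqref{chain}, the lowest non-zero $u_i$ commutes with $\m$, so its
degree is negative. As $\la\ne0$, the same relation shows that $u_{i-1}\ne0$
implies $u_i\ne0$. Hence $u_{-1}\ne0$, and
\[
d(x)=[x,u_0]=\la(x)u_{-1}
\]
is the required derivation.

$(1)\Rightarrow(2)$. Write $d(x)=\la(x)y$, where $\la$ is a non-zero character,
and choose $X\in\m_{-1}$ with $\la(X)=1$. Then $y=d(X)$ is a non-zero element
of $\m_{-1}$, and for all $x\in\m$
\[
0=d([x,X])=\la(x)[y,X]+[x,y].
\]
So $\rank\ad y\le1$, and non-degeneracy gives equality.

$(2)\Rightarrow(3)$. Since $\m_{-1}$ generates $\m$, there is $X\in\m_{-1}$
with $[X,y]\ne0$. Put $u_{-1}=y$ and $u_{i-1}=[X,u_i]$ for $i<0$. The non-zero
terms are $u_{-1},\dots,u_{-s}$ for some $s\ge2$. The rank condition says that
$[x,y]=\la(x)u_{-2}$ for a linear form $\la$. Comparing degrees, we see that
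$\la$ vanishes on $\m_{-i}$ for $i\ge2$. So $\la$ is a character, which also
proves the last assertion of the theorem.

We have obtained~\eqref{chain} for $i=-1$, and it passes from $i$ to $i-1$ by
the Jacobi identity:
\[
[x,u_{i-1}]=[[x,X],u_i]+[X,[x,u_i]]=0+\la(x)u_{i-2}.
\]
Thus $V=\langle u_{-1},\dots,u_{-s}\rangle$ is the ideal generated by $y$, and
it commutes with $\ker\la$. Now $\ker\la$ contains $[\m,\m]$, and it contains
$y$ because $[y,y]=0$. Hence it contains $V$. So $V$ is commutative, and $\m$
is a special extension of $\n=\m/V$ of the required form.

$(3)\Rightarrow(4)$. Let $u_{-1}$ and $u_{-2}$ span $V_{-1}$ and $V_{-2}$.
Since $[\m,\m]$ acts trivially on $V$, we have $[x,u_{-1}]=\la(x)u_{-2}$ for a
character $\la$, and $\la\ne0$ by non-degeneracy. We continue the sequence
upwards. Let $i\ge0$, and suppose that a non-zero $u_{i-1}\in\g_{i-1}$
satisfies $[x,u_{i-1}]=\la(x)u_{i-2}$. The non-zero map $\phi(x)=\la(x)u_{i-1}$
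has degree $i$, and
\begin{align*}
[\phi(x),x']+[x,\phi(x')]
&=\bigl(-\la(x)\la(x')+\la(x')\la(x)\bigr)u_{i-2}\\
&=0=\phi([x,x']).
\end{align*}
By~\eqref{prol} there is a non-zero $u_i\in\g_i$ with $[x,u_i]=\la(x)u_{i-1}$.
Hence $\g_i\ne0$ for all $i\ge0$.
\end{proof}

\begin{rem}
The computations in $(1)\Rightarrow(2)\Rightarrow(3)$ are essentially those
of~\cite{dr}. The sufficiency of condition~(2) for infinite type is due to
Ottazzi~\cite{ot}.
\end{rem}

The argument applies equally to prolongations with a prescribed component of
degree $0$. For a subspace $A\subset\g_0=\Der_0(\m)$ put $A^{(0)}=A$ and
\[
A^{(i)}=\{u\in\g_i\mid[\m_{-1},u]\subset A^{(i-1)}\},\qquad i\ge1.
\]
The space $\g(\m,A)=\m\oplus\sum_{i\ge0}A^{(i)}$ is stable under $\m_{-1}$, and
so it is a graded $\m$-module. We recover the following known form of the
criterion (cf.~\cite{mmn}).

\begin{cor}\label{cor:A}
Let $\m$ be a possibly degenerate GNLA over any field $k$ of characteristic
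$0$. Then $\dim\g(\m,A)=\infty$ if and only if $A\otimes\bar k$ contains a
derivation of rank $1$ vanishing on $[\m,\m]$.
\end{cor}
\begin{proof}
The spaces $\g_i$ and $A^{(i)}$ are defined by linear equations, so we may
assume that $k=\bar k$. If $\dim\g(\m,A)=\infty$, repeat the proof of
$(4)\Rightarrow(1)$ with $E=\g(\m,A)$. Conversely, such a derivation is an
element $u_0\in A$ with $[x,u_0]=\la(x)u_{-1}$, where $\la$ is a non-zero
character and $u_{-1}\ne0$. The recursion in $(3)\Rightarrow(4)$, started at
$i=1$, gives non-zero $u_i\in A^{(i)}$ for all $i\ge1$.
\end{proof}

For commutative $\m$ the spaces $A^{(i)}$ are the standard prolongations of
$A\subset\End(\m)$, and Corollary~\ref{cor:A} is Spencer's criterion. Applying
the corollary to the pair $(\m,\g_0)$ and to the pair $(\m_{-1},\h_0)$, with
$\m_{-1}$ regarded as a commutative algebra, we get the same condition in both
cases. This is Tanaka's criterion.

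\section{Examples}
\subsection{Symbols of jet spaces}
Fix $s\ge2$, give the coordinates $t,w$ on the plane the weights $1,s$, and
consider the vector fields
\[
X=\partial_t,\qquad u_i=\frac{t^{i+s}}{(i+s)!}\,\partial_w,\quad i\ge-s.
\]
The fields $X,u_{-1},\dots,u_{-s}$ span the symbol $\m$ of the contact system
on $J^{s-1}(\R,\R)$. With $u_i=0$ for $i<-s$, relation~\eqref{chain} holds for
the character given by $\la(X)=1$, $\la(u_{-1})=0$. The corresponding
eigenvector is $\sum_iu_i=e^t\partial_w$. So Lemma~\ref{lem:main} is a version
of the classical link between characteristic covectors and exponential
solutions of linear systems with constant coefficients. Likewise, the equation
$z.u=u$ in its proof is dual to the familiar passage to the affine chart $z=1$
of a projective variety.

\subsection{The complex Heisenberg algebra}
Algebraic closedness enters the proof of Theorem~\ref{thm:main} only once, in
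the choice of an eigenvector in $F$. As noted in~\cite{dr}, it cannot be
omitted. Let $\m$ be the real GNLA underlying the complex Heisenberg algebra of
dimension~$3$. Every operator $\ad y$ is complex linear, so its real rank is
even and condition~(2) fails. On the other hand, the complexification of $\m$
is a direct sum of two Heisenberg algebras and satisfies~(2). Therefore $\m$ is
of infinite type.

\end{document}
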